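# The exact order of formality of two-dimensional Poincaré groups with semisimple coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pál and Quick determined when the mod $p$ cochain algebra of a Demushkin group is $A_3$-formal, and later when it is $A_n$-formal. We extend this to profinite Poincaré groups of dimension two with arbitrary semisimple mod $p$ coefficients. We find the exact order at which formality fails for every such coefficient system on a closed orientable surface of genus at least two, and on every non-archimedean local field of characteristic different from $p$. If the coefficients contain no full orbit under Tate twisting, they are formal, and the framed deformation ring over the Witt vectors is cut out by explicit quadrics.

## 1. Introduction

### 1.1 Known results

A differential graded (dg) algebra or category is *$A_n$-formal* if it has a minimal $A_\infty$-model with $m_3=\dots=m_n=0$. Let $b\in\{3,4,\dots,\infty\}$ be the least $n$ for which this fails.

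Let $G$ be an infinite pro-$p$ Demushkin group of rank $d$ with invariant $q$, where we write $q=\infty$ instead of $q=0$. For odd $p$, Pál and Quick [PQ1] proved that $C^\bullet(G,\mathbb F_p)$ is $A_3$-formal if and only if $q\neq3$. They proved $A_3$-formality for $p=2$ in [PQ2]. The best result to date is their computation of $b$ [PQ3, Theorems 1.2 and 1.8]:

- If $q\ne2$, then $b=q$ for $d=2$, and $b=\min(q,2p)$ for $d\ge4$.
- If $q=2$, then $b=4$ for $d\ge3$, and $b=2^{v_2(u+1)+1}$ for $G=\mathbb Z_2\rtimes_u\mathbb Z_2$ with $u\equiv3\pmod 4$.

They also treat groups of elementary type. These results concern pro-$p$ groups with trivial coefficients, and the proofs use the explicit Demushkin relation.

In characteristic zero, formality holds with nontrivial coefficients too, and it shows that representation spaces have quadratic singularities [GM, Da]. We determine what remains of this in characteristic $p$.

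### 1.2 New results

Let $p$ be any prime, and let $\Gamma$ be a profinite *Poincaré group of dimension two at $p$*. This means that $\mathrm{cd}_p\Gamma=2$ and that there is a character $\chi:\Gamma\to\mathbb Z_p^\times$ such that
$$H^j(\Gamma,N)\times H^{2-j}(\Gamma,\operatorname{Hom}(N,\mathbb Q_p/\mathbb Z_p(\chi)))\to H^2(\Gamma,\mathbb Q_p/\mathbb Z_p(\chi))\cong\mathbb Q_p/\mathbb Z_p$$
is a perfect pairing of finite groups for every finite $p$-primary module $N$. Open subgroups inherit this property. Examples are:

- infinite Demushkin groups;
- profinite completions of closed aspherical surface groups;
- absolute Galois groups $G_K$ of non-archimedean local fields of characteristic $\ne p$, with $\chi$ cyclotomic.

See [NSW, Chapters III and VII].

Let $k$ be a finite field of characteristic $p$. Let $\mathcal V=\{V_i\}_{i\in I}$ be a finite set of pairwise non-isomorphic, absolutely irreducible, continuous $k$-representations of $\Gamma$. Let $\mathcal C(\Gamma,\mathcal V)$ be the dg category with objects $V_i$ and morphism complexes $C^\bullet(\Gamma,\operatorname{Hom}(V_j,V_i))$. Write $b(\Gamma,\mathcal V)$ for its invariant $b$. For $\mathcal V=\{V\}$ this is the dg algebra $C^\bullet(\Gamma,\operatorname{End}V)$, and $V=\mathbb F_p$ is the case studied by Pál and Quick.

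Put $\varepsilon=\chi\bmod p$, $\Gamma'=\ker\varepsilon$, $V(m)=V\otimes\varepsilon^m$, and
$$\mathcal V^\circ=\{V\in\mathcal V:\ \text{every }V(m)\text{ is isomorphic to a member of }\mathcal V\}.$$
For odd $p$, define $\psi:\Gamma\to\mathbb F_p$ by $\chi^{p-1}\equiv1-p\psi\pmod{p^2}$. Call $V$ *critical* if $p$ is odd, $\psi\neq0$, and $V|_{\ker\psi}$ is absolutely irreducible.

**Theorem A.**

1. We have $b(\Gamma,\mathcal V)=b(\Gamma,\mathcal V^\circ)$. If $\mathcal V^\circ=\emptyset$, then $\mathcal C(\Gamma,\mathcal V)$ is formal.
2. If $\mathcal V^\circ$ has a critical member, then $b(\Gamma,\mathcal V)=p$.
3. Otherwise $b(\Gamma,\mathcal V)\ge2p$. Equality holds if, for some $V\in\mathcal V^\circ$, an irreducible constituent $V'$ of $(V\otimes\bar k)|_{\Gamma'}$ has $\dim H^1(\Gamma',\operatorname{End}V')\ge3$.

*In particular, $\mathcal C(\Gamma,\mathcal V)$ fails to be $A_3$-formal exactly when $p=3$ and $\mathcal V^\circ$ has a critical member.*

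For a Demushkin group at an odd prime, $\mathbb F_p$ is critical exactly when $q=p$. So Theorem A contains the main theorems of [PQ1] and [PQ2] for infinite groups, and all the above values of $b$ for $d\ge3$. Its proof uses no presentation of $\Gamma$.

**Theorem B.** *Assume $\mathcal V^\circ\neq\emptyset$ and put $b=b(\Gamma,\mathcal V)$.*

1. If $\Gamma$ is the profinite fundamental group of a closed orientable surface of genus at least two, then $b=2p$.
2. Let $\Gamma=G_K$ with $K/\mathbb Q_p$ finite. Then $b=p$ if $p$ is odd and one of the following holds:
   - $K(\mu_{p^2})/K(\mu_p)$ is ramified;
   - this extension is unramified of degree $p$, and some $V\in\mathcal V^\circ$ has dimension prime to $p$.

   In all other cases $b=2p$.
3. Let $\Gamma=G_K$, where $K$ has residue characteristic $\ne p$. Let $P$ be the kernel of the map from inertia onto $\mathbb Z_p(1)$. For $V\in\mathcal V$, let $G_{F_V}$ be the stabiliser of the isomorphism class of an irreducible constituent of $(V\otimes\bar k)|_P$. Let $N_V$ be the residue cardinality of $F_V(\mu_p)$. Then
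$$b=\min_{V\in\mathcal V^\circ}b_V,\qquad b_V=\begin{cases}2^{v_2(N_V+1)+1}&\text{if }p=2\text{ and }N_V\equiv3\pmod4,\\ p^{v_p(N_V-1)}&\text{otherwise.}\end{cases}$$

For example, let $K=\mathbb Q_p$ with $p$ odd. The set $\{1,\varepsilon,\dots,\varepsilon^{p-2}\}$ has $b=p$, and each of its proper subsets is formal.

The formal case has an integral refinement. Write $i=\nu j$ if $V_i\cong V_j(1)$, so that $\nu$ is a partially defined injection on $I$. The *Ext quiver* has vertex set $I$ and $\dim H^1(\Gamma,\operatorname{Hom}(V_j,V_i))$ arrows $j\to i$. When $\nu j$ is defined, duality lets us fix bijections $x\mapsto x^*$ from the arrows $j\to l$ to the arrows $l\to\nu j$.

**Theorem C.** *Let $\bar\rho=\bigoplus V_i^{\oplus\mu_i}$, with all $\mu_i\geq1$, have dimension $N$. Assume $\mathcal V^\circ=\emptyset$, which is automatic if $N<[\Gamma:\Gamma']$. Then the framed deformation ring of $\bar\rho$ is*
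$$W(k)[[X_x,\ y_1,\dots,y_{N^2-\sum\mu_i^2}]]\Big/\Big(\sum_{x\text{ starting at }j}X_{x^*}X_x\ :\ \nu j\text{ defined}\Big).$$
*Here $X_x$ is a $\mu_i\times\mu_j$ matrix of variables for each arrow $x:j\to i$.*

After enlarging $k$, this applies to every semisimple representation of $G_{\mathbb Q_p}$ of dimension less than $p-1$. For $p$-adic fields these rings are known to be complete intersections [BIP], and explicit equations in dimension two go back to [Bö].

The method also gives a new statement with trivial coefficients.

**Theorem D.** *Let $G$ be any profinite group with $H^1(G,\mathbb F_p)$ finite and $\dim H^2(G,\mathbb F_p)=1$. If the cup product on $H^1$ has rank at least three, then $C^\bullet(G,\mathbb F_p)$ is not $A_{2p}$-formal.*

**Sources of the method.** Proposition 2.1 is a form of a known presentation theorem [Se, WE]. Proposition 2.3 is a quiver version of the criteria in [Po, Theorem 6.2] and [PQ3, Theorem 1.1]. The obstruction in degree $2p$ is the torsion class studied by Schedler [Sch], which [PQ3] applied to surface groups. We prove the versions we need.

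The main new tool is Proposition 5.2. The only result imported from [PQ3] is the value of $b$ for $\mathbb Z_2\rtimes_u\mathbb Z_2$, used for the first line of the formula for $b_V$.

## 2. Minimal models as relations

### 2.1 The relations

Let $H=\bigoplus_{i,j}H^\bullet(\Gamma,\operatorname{Hom}(V_j,V_i))$, let $e_i=\mathrm{id}_{V_i}$, and let $S=H^0=\bigoplus ke_i$.

A *minimal model* is a strictly unital minimal $A_\infty$-category structure $(m_n)$ on $H$, together with an $A_\infty$-functor $(f_n):H\to\mathcal C(\Gamma,\mathcal V)$ inducing the identity on cohomology. Minimal models exist by Kadeishvili's theorem [Sei, Chapter I]. We normalise signs so that none occur on arguments of degree one. Restricting a model gives
$$b(\Gamma,\mathcal V)\le b(\Gamma,\mathcal W)\quad\text{for }\mathcal W\subset\mathcal V.\tag{1}$$

Choose bases $\{\xi_x\}$ of $H^1$ and $\{t\}$ of $H^2$, with each element in some $e_iHe_j$. The indices $x$ are the arrows of the Ext quiver. Let $A=\prod_dA_d$ be its completed path algebra, with $x=e_ixe_j$ for $x:j\to i$. Let $\mathfrak m$ be the arrow ideal, and write $a^{(d)}$ for the degree $d$ part of $a\in A$. Define $r_t\in\mathfrak m^2$ by
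$$\sum_{n\ge2}\ \sum_{x_1\cdots x_n}m_n(\xi_{x_1},\dots,\xi_{x_n})\otimes x_1\cdots x_n=\sum_tt\otimes r_t .$$
The quadratic parts $\omega_t=r_t^{(2)}$ encode the cup product.

Let $J$ be the closed ideal generated by the $r_t$. It consists of the convergent linear combinations of the $ur_tv$, with $u,v$ paths. Let $J^+$ consist of those combinations in which $|u|+|v|\ge1$.

Since $H^{\ge3}=0$, the $r_t$ determine all the $m_n$. Thus $A_n$-formality means that some model has $r_t\equiv\omega_t\pmod{\mathfrak m^{n+1}}$ for all $t$.

The dual bar construction of $H$ is freely generated over $A$ by elements of degree $-1$ with differentials $r_t$. Transporting its differential along a change of generators shows that the following moves turn minimal models into minimal models.

- **(M1)** Apply to all $r_t$ a continuous $S$-algebra automorphism of $A$ that is the identity modulo $\mathfrak m^2$.
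- **(M2)** Add to each $r_t\in e_iAe_j$ an element of $e_iJ^+e_j$.

By duality, $e_iH^2e_j$ is one-dimensional if $i=\nu j$, and zero otherwise. So there is one relation $r_j\in e_{\nu j}Ae_j$ whenever $\nu j$ is defined. The products $e_{\nu j}H^1e_l\times e_lH^1e_j\to e_{\nu j}H^2e_j$ are perfect. Hence
$$\omega_j=\sum_{x\text{ starting at }j}x^*x,\tag{2}$$
where $x^*$ runs through a basis of $e_{\nu j}A_1e_l$ as $x$ runs through the arrows $j\to l$. If $\omega_j=0$, then no arrow starts at $j$, so $r_j=0$.

### 2.2 The group algebra

For an $S$-bimodule $N$, put
$$M(N)=\bigoplus_{i,j}\operatorname{Hom}(V_j,V_i)\otimes e_iNe_j.$$
Then $M(A)$ is an algebra containing $E=M(S)=\prod\operatorname{End}V_i$. Let $\rho:\Gamma\to E^\times$ be the given action, and put
$$\alpha=\sum f_n(\xi_{x_1},\dots,\xi_{x_n})\otimes x_1\cdots x_n\in C^1(\Gamma,M(\mathfrak m)),\qquad\hat\rho(g)=(1+\alpha(g))\rho(g).$$
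Let $z_t=f_1(t)$, a cocycle representing $t$. The $A_\infty$-functor equations on arguments of degree one give
$$\delta\alpha+\alpha\cup\alpha\equiv\sum_t z_t\otimes r_t\pmod{M(J^+)}.$$
Also $\hat\rho(g)\hat\rho(h)-\hat\rho(gh)=(\delta\alpha+\alpha\cup\alpha)(g,h)\,\rho(gh)$. Therefore
$$\hat\rho(g)\hat\rho(h)\hat\rho(gh)^{-1}=1+U(g,h),\qquad U\equiv\sum_tz_t\otimes r_t\pmod{M(J^+)}.\tag{3}$$

Let $\mathfrak a=\ker(k[[\Gamma]]\to E)$ and $B_n=k[[\Gamma]]/\overline{\mathfrak a^{n+1}}$.

**Proposition 2.1.** *For $n\ge1$, the map $\hat\rho$ induces an isomorphism $B_n\cong M(\Lambda_n)$, where $\Lambda_n=A/(J+\mathfrak m^{n+1})$.*

*Proof.* By (3), $\hat\rho$ induces a homomorphism $B_n\to M(\Lambda_n)$. The continuous $E$-bimodule maps $\mathfrak a/\overline{\mathfrak a^2}\to\operatorname{Hom}(V_j,V_i)$ form the space $e_iH^1e_j$, and the $\xi_x$ are a basis of $H^1$. So $B_n$ is finite, and the homomorphism is bijective modulo the squares of the radicals. In particular it is surjective.

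Suppose it is not injective. Choose a quotient $B$ of $B_n$ that maps onto $M(\Lambda_n)$ with kernel a simple bimodule. Lift $M(A)\to M(\Lambda_n)$ to $B$, first on matrix units and then on arrows. The lift is surjective. Hence $B=M(A/J')$, where $J'$ contains $J^++\mathfrak m^{n+1}$ and has codimension one in $J+\mathfrak m^{n+1}$. So some $r_t$ is not in $J'$.

The homomorphism $\Gamma\to B^\times$ agrees with $\hat\rho$ in $M(\Lambda_n)$. By (3), $\sum z_t\otimes(r_t\bmod J')$ is then a coboundary. This contradicts the linear independence of the classes $t$. ∎

Consider finite $k$-algebras $B$ such that $B/\operatorname{rad}B$ is a product of matrix algebras over $k$. A *splitting* of $B$ is an algebra grading $B=\bigoplus_{d\ge0}B^{d}$ with $\operatorname{rad}^mB=\bigoplus_{d\ge m}B^{d}$ for all $m$.

**Lemma 2.2.**

1. The existence of a splitting is Morita invariant.
2. It is unaffected by finite extensions of $k$.
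3. If $B$ has a splitting and $\sigma$ is an automorphism of order prime to $p$, then $B$ has a $\sigma$-stable splitting.

*Proof.* (1) Write $B=M(D)$ with $D$ basic. By the Wedderburn–Malcev theorem, a splitting of $D$ or $B$ can be conjugated to have degree zero part $S$ or $E$ respectively. Such a splitting passes from $D$ to $M(D)$. It also passes from $B$ to its corner $D$, which is cut out by an idempotent of $E$.

(2) Suppose that $B\otimes\bar k$ has a splitting and that $\operatorname{rad}B\ne0$. Consider its automorphisms that act on each $\operatorname{rad}^d/\operatorname{rad}^{d+1}$ by $c^d$, for some scalar $c$. They form a linear algebraic group defined over the perfect field $k$. The character $c$ is defined over $k$, is surjective, and has unipotent kernel.

Take a maximal torus defined over $k$ [Bo, Theorem 18.2]. The powers of $c$ are distinct on it. Their weight spaces are defined over $k$ and form a splitting. The converse is clear.

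(3) Use a splitting to regard $\operatorname{gr}\sigma$ as an automorphism $\sigma_0$ of $B$. The automorphisms that are trivial on $\operatorname{gr}B$ form a finite $p$-group $Q$. Both $\langle\sigma\rangle$ and $\langle\sigma_0\rangle$ are complements of $Q$ in $Q\langle\sigma\rangle$. By the Schur–Zassenhaus theorem they are conjugate by an element of $Q$. Transport the splitting by that element. ∎

**Proposition 2.3.** *For $n\ge3$, the category $\mathcal C(\Gamma,\mathcal V)$ is $A_n$-formal if and only if $B_n$ has a splitting. In that case the moves (M1) and (M2) bring any minimal model to the form $r_j\equiv\omega_j\pmod{\mathfrak m^{n+1}}$.*

*Proof.* If $r_j\equiv\omega_j\pmod{\mathfrak m^{n+1}}$ for all $j$, then $\Lambda_n$ is graded by path length. This gives a splitting of $B_n$.

Conversely, take any model. If $B_n$ has a splitting, then $\Lambda_n$ has one with degree zero part $S$. After a move (M1), the arrows map into its degree one part. Then $J+\mathfrak m^{n+1}$ is homogeneous, so it contains $r_j-\omega_j$. Write
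$$r_j-\omega_j\equiv c_jr_j\pmod{J^++\mathfrak m^{n+1}},\qquad c_j\in k.$$
Comparing quadratic parts gives $c_j\omega_j=0$, and hence $c_jr_j=0$. A move (M2) now finishes the proof. ∎

In particular, enlarging $k$ does not change $b(\Gamma,\mathcal V)$.

## 3. Incomplete orbits

Call a vertex $i$ *broken* if $V_i\notin\mathcal V^\circ$. For broken $i$, the iterate $\nu^{-m}i$ is undefined for large $m$. Let $\mathfrak b\subset A$ be the closed ideal generated by the $e_i$ with $i$ broken. Derivations are continuous and vanish on $S$.

**Lemma 3.1.** *Let $d\ge1$, and let $h_j\in e_{\nu j}(\mathfrak b\cap A_d)e_j$ be given whenever $\nu j$ is defined. There is a derivation $D$ with $D(A_1)\subset\mathfrak b\cap A_{d-1}$ and $D\omega_j=h_j$ for all $j$.*

*Proof.* Put $\omega=\sum\omega_j$. We work modulo the space of all $D\omega$ with $D$ as in the statement. It suffices to show that every path of length $d$ in $e_{\nu j}\mathfrak be_j$ is zero in this quotient.

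Let its vertices, from left to right, be $(v_0,v_1,\dots,v_d)$, with $v_d=j$ and $v_0=\nu v_d$. One of $v_1,\dots,v_d$ is broken, because $v_0$ is broken only if $v_d$ is. By (2), the path is a combination of elements $x^*g$. Here $x$ is an arrow $v_d\to v_1$, and $g\in\mathfrak b$ is a path with vertices $(v_1,\dots,v_d)$.

Let $D$ send $x$ to $g$ and all other arrows to zero. If $\nu^{-1}v_1$ is undefined, then $D\omega=x^*g$. Otherwise $D\omega=x^*g+gy$ for some $y\in e_{v_d}A_1e_{\nu^{-1}v_1}$.

So the path is congruent either to zero or to a combination of paths with vertices $(v_1,\dots,v_d,\nu^{-1}v_1)$. Repeat this step. Every $d$ steps, a broken vertex $v$ is replaced by $\nu^{-1}v$. The process therefore ends with zero. ∎

**Proof of Theorem A(1).** One inequality is (1). For the other, suppose that $\mathcal V^\circ$ is $A_n$-formal. The model restricted to $\mathcal V^\circ$ has relations $r_j\bmod\mathfrak b$. Lift to $A$ the moves given by Proposition 2.3, fixing the arrows in $\mathfrak b$. This achieves $r_j-\omega_j\in\mathfrak b+\mathfrak m^{n+1}$ for all $j$.

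For $d=3,\dots,n$ in turn, apply Lemma 3.1 to $h_j=r_j^{(d)}$ and substitute $x\mapsto x-Dx$. This removes the terms of degree $d$. It changes nothing in lower degrees or modulo $\mathfrak b$. Hence $\mathcal V$ is $A_n$-formal.

If $\mathcal V^\circ=\emptyset$, then $\mathfrak b=A$. The substitutions for all $d\ge3$ converge and give $r_j=\omega_j$. ∎

## 4. Reduction to $\varepsilon=1$

Assume $\mathcal V=\mathcal V^\circ$. Let $\mathcal V'$ be the set of irreducible constituents of the $V_i|_{\Gamma'}$. Enlarge $k$ so that they are absolutely irreducible.

**Proposition 4.1.** $b(\Gamma,\mathcal V)=b(\Gamma',\mathcal V')$.

*Proof.* The group $\Gamma/\Gamma'$ is cyclic of order $e$ dividing $p-1$. Lift a generator to an element $\gamma$ of profinite order prime to $p$. Let $\mathfrak a'$ and $B'_n$ be defined as before, for $(\Gamma',\mathcal V')$.

The ideal $\mathfrak a'$ is $\Gamma$-stable. By Maschke's argument, $k[[\Gamma]]/\mathfrak a'k[[\Gamma]]$ is semisimple. Its simple modules are the constituents of the $\operatorname{Ind}_{\Gamma'}^\Gamma(V_i|_{\Gamma'})=\bigoplus_{m=0}^{e-1}V_i(m)$, which are exactly the members of $\mathcal V$. Hence $\mathfrak a=\mathfrak a'k[[\Gamma]]$, and
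$$\operatorname{rad}^dB_n=\bigoplus_{m=0}^{e-1}(\operatorname{rad}^dB'_n)\gamma^m\qquad(d\ge0).$$

Suppose $B_n$ has a splitting. By Lemma 2.2(3), it has one that is stable under the automorphism $g\mapsto\varepsilon(g)g$. This restricts to a splitting of the fixed ring $B'_n$.

Conversely, suppose $B'_n$ has a splitting, and choose one stable under conjugation by $\gamma$. Let $u=\gamma^e\in B'_n$, with degree zero part $u_0$. Conjugation by $u$ and by $u_0$ both preserve the grading, and they agree on the associated graded algebra. Thus $u_0^{-1}u$ is central in $B'_n$.

This element lies in $1+\operatorname{rad}B'_n$, so it has $p$-power order. Since $u$ and $u_0$ commute and have orders prime to $p$, we get $u=u_0$. Giving $\gamma$ degree zero therefore extends the splitting to $B_n$. Now apply Proposition 2.3. ∎

## 5. The cyclic parts of the relations

In this section $\varepsilon=1$. Then $\nu$ is the identity and $\dim H^2(\Gamma,\mathbb F_p)=1$.

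Choose a linear form $\int:C^2(\Gamma,\mathbb F_p)\to\mathbb F_p$ that kills coboundaries and is nonzero on $H^2$. Extend it $k$-linearly to $C^2(\Gamma,k)$, and coefficientwise to $A$-valued cochains. Since it is defined over $\mathbb F_p$, we have $\int\phi^p=(\int\phi)^p$ for the pointwise power of a $k$-valued cochain $\phi$.

By duality, $\operatorname{tr}:H^2(\Gamma,\operatorname{End}V_i)\to H^2(\Gamma,k)$ is bijective. Normalise the basis of $H^2$ so that $\int\operatorname{tr}z_i=1$. Then
$$\omega:=\sum_i\omega_i=\sum_{x,y}\langle\xi_x,\xi_y\rangle\,xy,\qquad\langle\xi,\eta\rangle=\int\operatorname{tr}(\xi\cup\eta).$$
This form on $H^1$ is nondegenerate and skew-symmetric.

A *necklace* is a closed path of positive length, up to rotation. Call it *$p$-free* if it is not the $p$-th power of a closed path. For a series $a$ and a necklace $w$, let $[a]_w$ be the sum of the coefficients in $a$ of the paths representing $w$.

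### 5.1 A logarithm

Let $W=W(k)$, and let $\tilde A\supset\tilde{\mathfrak m}$ be the completed path algebra over $W$ and its arrow ideal. Define $M(\tilde A)$ using free $W$-modules lifting the vector spaces $V_i$.

Let $\operatorname{tr}_i:M(\tilde A)\to e_i\tilde Ae_i$ be the matrix trace on the block $(i,i)$. Put $T_w(X)=\sum_i[\operatorname{tr}_iX]_w$, so that $T_w(XY)=T_w(YX)$. Let $\partial$ be the derivation that multiplies each path by its length. For a unit $X$, define
$$L_w(X)=\frac1{|w|}\,T_w(X^{-1}\partial X)\in W[1/p].$$
This is a version of the ghost map for noncommutative Witt vectors; compare [He].

**Lemma 5.1.**

1. $L_w(XY)=L_w(X)+L_w(Y)$.
2. If $X\equiv1\pmod p$, then $L_w(X)\in pW$.
3. If $w$ is $p$-free, then $L_w(X)\in W$.
4. For a loop $x$, we have $pL_{x^p}(X)\in W$ and $pL_{x^p}(X)\equiv L_x(X)^p\pmod p$.

*Proof.* Part (1) follows from the Leibniz rule and the trace property. These also give $|w|\,T_w(Y^j)=j\,T_w(Y^{j-1}\partial Y)$. So for $Y$ in $M(\tilde{\mathfrak m})$ or in $pM(\tilde A)$,
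$$L_w(1+Y)=\sum_{j\ge1}\frac{(-1)^{j-1}}j\,T_w(Y^j).\tag{4}$$
Part (2) follows because $p^j/j\in p\mathbb Z_p$.

For (3) and (4), note that $L_w$ vanishes on units of degree zero. So we may assume $X=1+\sum_uY_u\otimes u$, where $u$ runs over paths of positive length. Then $T_w(Y^j)$ is the sum of $\operatorname{tr}(Y_{u_1}\cdots Y_{u_j})$ over the tuples whose product represents $w$.

Group these tuples into orbits under rotation. An orbit with stabiliser of order $s$ contributes $\pm\frac1s\operatorname{tr}(Y_{u_1}\cdots Y_{u_j})$ to the series, and it can occur only if $w$ is an $s$-th power. This proves part (3).

For $w=x^p$, the only orbit with $p\mid s$ is $(x,\dots,x)$. It contributes $(-1)^{p-1}\operatorname{tr}(Y_x^p)/p$. Finally, $\operatorname{tr}(Y_x^p)\equiv(\operatorname{tr}Y_x)^p=L_x(X)^p\pmod p$. ∎

### 5.2 The identities

Let $\beta:H^1(\Gamma,k)\to H^2(\Gamma,k)$ be the Bockstein map for $W/p^2$. It is the $k$-linear extension of the usual one.

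If $|I|=1$, fix a quadratic lift $\tilde\omega$ of $\omega$. The same count of rotation orbits shows that $p$ divides $[\tilde\omega^p]_w$ when $w$ is $p$-free. Put $\sigma_w=\frac1p[\tilde\omega^p]_w\bmod p$.

**Proposition 5.2.** *For every minimal model there are $s_i\in r_i+e_iJ^+e_i$ such that $s=\sum s_i$ has the following properties.*

1. $[s]_w=0$ if $w$ is $p$-free and $|w|<2p$.
2. $[s]_{x^p}=\big(\int\beta(\operatorname{tr}\xi_x)\big)^p$ for every loop $x$.
3. If $|I|=1$, then $[s]_w=-\sigma_w$ for every $p$-free $w$ of length $2p$.

Part (2) is related to Kraines's formula for $p$-fold Massey powers [Kr].

*Proof.* Let $\ell(U)=\sum_{j=1}^{p-1}(-1)^{j-1}U^j/j$. With $U$ as in equation (3), define
$$s_i=\int\operatorname{tr}_i\ell(U).$$
Since $\ell(U)\equiv\sum z_i\otimes r_i$ modulo $M(J^+)$ and $\int\operatorname{tr}z_i=1$, we have $s_i\in r_i+e_iJ^+e_i$.

Lift $\hat\rho(g)$ coefficientwise to $\tilde\rho(g)\in M(\tilde A)^\times$. Each $\phi_w(g)=L_w(\tilde\rho(g))$ is then a locally constant function of $g$. Lift $U(g,h)$ to $\tilde U(g,h)\in M(\tilde{\mathfrak m}^2)$. If $|I|=1$, choose $\tilde U^{(2)}=\tilde z\otimes\tilde\omega$, where $\tilde z$ lifts the single cocycle $z$.

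Equation (3) and Lemma 5.1(1),(2) give $L_w(1+\tilde U)\equiv\delta\phi_w\pmod{pW}$. Since $\tilde U^j$ starts in degree $2j$, equation (4) gives, for $|w|\le2p$,
$$T_w(\ell(\tilde U))+\frac{(-1)^{p-1}}p\,T_w\big((\tilde U^{(2)})^p\big)\equiv\delta\phi_w\pmod{pW}.\tag{5}$$
The second term is zero unless $|w|=2p$. Reducing the first term modulo $p$ and applying $\int$ gives $[s]_w$.

If $w$ is $p$-free, then $\phi_w$ is $W$-valued. So the right side of (5) reduces to a coboundary, which $\int$ kills. This proves part (1).

In part (3) the right side is again killed. The second term reduces to $\operatorname{tr}(z^p)\sigma_w=(\operatorname{tr}z)^p\sigma_w$, whose integral is $\sigma_w$. This proves part (3).

For $w=x^p$, Lemma 5.1(4) shows that $p\phi_w$ is a $W$-valued lift of the homomorphism $(\operatorname{tr}\xi_x)^p:\Gamma\to k$. So $\delta\phi_w\bmod p$ represents its Bockstein. Both $\beta$ and $\int$ commute with Frobenius, and part (2) follows. ∎

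### 5.3 Nonvanishing in degree $2p$

**Lemma 5.3.** *Suppose $|I|=1$ and that either*

- *$\omega=\sum_{i=1}^g[x_i,y_i]$ with $g\ge2$, or*
- *$p=2$ and $\omega=\sum_{i=1}^hx_i^2$ with $h\ge3$.*

*Further arrows are allowed. Let $\tilde\omega$ be given by the same formula. Then no element $a$ of the ideal $(\omega)$ satisfies $[a]_w=-\sigma_w$ for all $p$-free $w$ of length $2p$.*

*Proof.* It suffices to find a linear form $\lambda$ on $A_{2p}$ that is invariant under rotation of words, kills $(\omega)\cap A_{2p}$, kills words that are $p$-th powers, and satisfies
$$\lambda(\sigma)\neq0,\qquad\text{where }\sigma=\sum_{w\ p\text{-free}}\sigma_ww.$$

In the second case, let $\lambda$ be $1$ on the necklaces $x_1^2x_2^2$, $x_1^2x_3^2$, $x_2^2x_3^2$, and $0$ on all others. For each word $u$ of length two, $\lambda(\omega u)$ is $0$ or $2$, hence zero. Also $\sigma=\sum_{i<j}x_i^2x_j^2$, so $\lambda(\sigma)=3\ne0$.

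In the first case, set all letters other than $x_1,y_1,x_2,y_2$ equal to zero. Let $w_0=(x_1y_1)^{p-1}y_1x_1$. This necklace contains $x_1x_1$, so its division into blocks $x_1y_1$ and $y_1x_1$ is forced. It is $p$-free, and over $\mathbb Z$ we have
$$\big[\,[x_1,y_1]^p\,\big]_{w_0}=-p.\tag{6}$$

Adjoin a letter $\theta$. We define $\lambda$ on necklaces in the five letters so that, for all words $u$,
$$\lambda(x_1y_1u)=\lambda(y_1x_1u)+\lambda(\theta u),\qquad\lambda(x_2y_2u)=\lambda(y_2x_2u)-\lambda(\theta u).\tag{7}$$

On necklaces in $x_1,y_1,\theta$, substitute $\theta=[x_1,y_1]$ and apply $[\,\cdot\,]_{w_0}$. On necklaces in $x_2,y_2,\theta$, put $\lambda=0$. By (6) these rules agree on powers of $\theta$. Both satisfy (7).

Every other necklace contains letters of both indices. Its maximal runs of letters of one index are therefore proper intervals. An *inversion* is an $x_i$ preceding a $y_i$ within such a run. We define $\lambda$ by induction, first on the number of letters other than $\theta$ and then on the number of inversions. If neither $x_1y_1$ nor $x_2y_2$ occurs, put $\lambda=0$. Otherwise apply (7) at one occurrence.

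The choice of occurrence does not matter. Two distinct occurrences are disjoint, and by induction we may expand at the second after expanding at the first. Both orders give the same four terms. Thus (7) holds in general, and $\lambda$ kills $(\omega)$. By construction it also kills $(uv)^p$ for all $u,v\in\{x_1,y_1,x_2,y_2\}$.

Put $P_i=[x_i,y_i]$. Up to rotation, $\tilde\omega^p=P_1^p+P_2^p+pQ$, where $Q$ is a sum of monomials of degree $p$ in $P_1,P_2$. By (7), $\lambda$ takes the value $\pm\lambda(\theta^p)=0$ on each such monomial. The term $P_2^p$ contributes $0$ to $\lambda(\sigma)$, and $P_1^p$ contributes $-1$ by (6). Hence $\lambda(\sigma)=-1$. ∎

## 6. Proofs of Theorems A and D

**Lemma 6.1.** *Let $p$ be odd and let $V$ be absolutely irreducible. Then $V$ is critical if and only if $\psi\cdot\mathrm{id}_V\neq0$ in $H^1(\Gamma,\operatorname{End}V)$. If $\varepsilon=1$, this holds if and only if $\int\beta(\operatorname{tr}\xi)\neq0$ for some $\xi\in H^1(\Gamma,\operatorname{End}V)$.*

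*Proof.* For the first claim we may assume $\psi\ne0$. Let $Z=\operatorname{End}_{\ker\psi}V$. By Clifford's theorem, $V$ is critical exactly when $Z=k$.

If $\psi\cdot\mathrm{id}=\delta T$, then $T$ is a nonscalar element of $Z$. Conversely, suppose $Z\ne k$. The $p$-group $\Gamma/\ker\psi$ fixes a nonzero element of $Z/k$; let $T\in Z$ represent it. Then $\delta T=c\psi\cdot\mathrm{id}$ for some $c\in k$, and $c\ne0$ by Schur's lemma.

Now let $\varepsilon=1$, so that $\chi\equiv1+p\psi\pmod{p^2}$. The connecting map $H^1\to H^2$ of
$$0\to\mathbb F_p\to\mathbb Z/p^2(\chi)\to\mathbb F_p\to0$$
is $\phi\mapsto\beta\phi+\psi\cup\phi$. It vanishes, because $H^2(\mathbb F_p)\to H^2(\mathbb Z/p^2(\chi))$ is dual to the surjection $\mathbb Z/p^2\to\mathbb Z/p$. Hence $\int\beta(\operatorname{tr}\xi)=-\langle\psi\cdot\mathrm{id},\xi\rangle$. Nondegeneracy of the form gives the second claim. ∎

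**Proof of Theorem A(2) and A(3).** By part (1) we may assume $\mathcal V=\mathcal V^\circ$. Restriction to $\Gamma'$ is injective on cohomology, and $V|_{\Gamma'}$ is semisimple. So Lemma 6.1 shows that $V$ is critical exactly when some constituent of $V|_{\Gamma'}$ is. By Proposition 4.1 we may therefore assume $\varepsilon=1$.

*Lower bounds.* Suppose that $r_i\equiv\omega_i\pmod{\mathfrak m^d}$ for all $i$, where $3\le d<2p$. Suppose also that either $d\ne p$ or no $V_i$ is critical. We show how to replace $d$ by $d+1$.

The only necklaces of length less than $2p$ that are not $p$-free are the $x^p$. So Proposition 5.2 and Lemma 6.1 give $[s]_w=0$ for all $w$ of length $d$. Thus $s^{(d)}$ is a combination of commutators $[g,y]$, with $y$ an arrow and $gy$ a closed path.

By skew-symmetry, every derivation $D$ satisfies
$$D\omega=\sum_x[Dx,x^\sharp],\qquad x^\sharp=\sum_y\langle\xi_x,\xi_y\rangle y.$$
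The $x^\sharp$ form a basis of $A_1$. Hence $s^{(d)}=D\omega$ for some $D$ with $D(A_1)\subset A_{d-1}$.

Since $s_i-r_i\in J^+$ and $r_j\equiv\omega_j\pmod{\mathfrak m^d}$, the difference $s_i^{(d)}-r_i^{(d)}$ is a combination of elements $u\omega_jv$ with $|u|+|v|=d-2$. Add to $r_i$ the same combination of the $ur_jv$. This move (M2) gives
$$r_i\equiv\omega_i+D\omega_i\pmod{\mathfrak m^{d+1}}.$$
The move $x\mapsto x-Dx$ then gives $r_i\equiv\omega_i\pmod{\mathfrak m^{d+1}}$.

By induction, $b\ge p$ always, and $b\ge2p$ if no member is critical.

*Upper bound at $p$.* By inequality (1) we may assume $\mathcal V=\{V\}$ with $V$ critical. If some model has $r\equiv\omega\pmod{\mathfrak m^{p+1}}$, then $s^{(p)}\in(\omega)$. As $p$ is odd, $\omega$ contains no term $x^2$. So $[s]_{x^p}=0$ for every $x$. This contradicts Proposition 5.2(2) and Lemma 6.1.

*Upper bound at $2p$.* We may assume $\mathcal V=\{V\}$ with $\dim H^1\ge3$. If the form on $H^1$ is alternating, choose a symplectic basis. Otherwise $p=2$, and a nondegenerate non-alternating symmetric form over $k$ has an orthonormal basis. In both cases $\omega$ is as in Lemma 5.3.

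If some model has $r\equiv\omega\pmod{\mathfrak m^{2p+1}}$, then $s^{(2p)}\in(\omega)$. This contradicts Proposition 5.2(3) and Lemma 5.3. ∎

**Proof of Theorem D.** Take $\mathcal V=\{\mathbb F_p\}$. The definition of $r$ and equation (3) involve only arguments of degree one, so they remain valid for $G$. The proof of Proposition 5.2 uses only equation (3) and $\dim H^2=1$. After splitting off the radical of the cup product, $\omega$ has one of the forms in Lemma 5.3. The last paragraph of the preceding proof now applies. ∎

## 7. Proof of Theorem B

**(1)** Here $\chi=1$, so no representation is critical. For genus $g\ge2$, the Euler characteristic gives $\dim H^1(\Gamma,\operatorname{End}V)=2+(2g-2)(\dim V)^2\ge4$. Apply Theorem A(3).

**(2)** Tate's Euler characteristic formula gives
$$\dim H^1(\Gamma',\operatorname{End}V')=2+[K(\mu_p):\mathbb Q_p](\dim V')^2\ge3.$$
So it remains to identify the critical representations for odd $p$.

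We have $\psi\ne0$ exactly when $K(\mu_{p^2})\ne K(\mu_p)$. In that case $\ker\psi=G_{K_1}$, where $K_1$ is the subextension of $K(\mu_{p^2})/K$ of degree $p$. It is ramified exactly when $K(\mu_{p^2})/K(\mu_p)$ is.

Wild inertia is a normal pro-$p$ subgroup, so it acts trivially on every $V\in\mathcal V$. If $K_1/K$ is ramified, then $G_{K_1}$ surjects onto the tame quotient of $G_K$. So every $V$ is critical.

Suppose $K_1/K$ is unramified. On inertia, $V\otimes\bar k$ is a sum of $\dim V$ distinct characters, permuted cyclically by Frobenius. It stays irreducible on $G_{K_1}$ exactly when the $p$-th power of this cycle is transitive, that is, when $p\nmid\dim V$.

**(3)** We use the Clifford-theoretic reduction of [CHT, §2.4.4]. Enlarge $k$ as needed. Passing to $\Gamma'$ replaces $F_V$ by conjugates of $F_V(\mu_p)$, so it preserves the numbers $N_V$. By Theorem A(1) and Proposition 4.1, we may therefore assume $\mu_p\subset K$.

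Euler characteristics vanish, so there are no arrows between distinct vertices. It thus suffices to treat $\mathcal V=\{V\}$.

Let $\tau$ be a constituent of $V|_P$, and put $F=F_V$. For primes $l\ne p$, the Sylow $l$-subgroups of $G_F/P$ are isomorphic to $\mathbb Z_l$. Hence $H^2(G_F/P,k^\times)=0$, and $\tau$ extends to a representation $\tilde\tau$ of $G_F$.

The order of $P$ is prime to $p$. By Clifford theory, $Y\mapsto\operatorname{Ind}_{G_F}^{G_K}(\tilde\tau\otimes Y)$ is an equivalence from representations of $G_F/P$ to those representations of $G_K$ whose restriction to $P$ is a sum of conjugates of $\tau$. Absolutely irreducible representations of $G_F/P$ in characteristic $p$ are characters. After twisting $\tilde\tau$, we may assume that $V$ corresponds to the trivial representation.

The $B_n$-modules are the representations with a filtration of length at most $n+1$ whose quotients are sums of copies of $V$. So $B_n$ is Morita equivalent to the corresponding algebra for the trivial representation of
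$$G_F(p)=\langle x,y\mid yxy^{-1}=x^{N_V}\rangle_{\text{pro-}p}.$$
By Lemma 2.2 and Proposition 2.3, $b(G_K,\{V\})=b(G_F(p),\{\mathbb F_p\})$.

Put $q=p^{v_p(N_V-1)}$. If $q=2$, the required value is the one quoted from [PQ3] in §1.1.

If $q\ge3$, put $X=x-1$ and $Y=y-1$. The relation becomes $[Y,X]=cX^q$ plus terms of higher degree, with $c\ne0$. For $n<q$, the algebra $B_n$ is a truncated polynomial ring, so it has a splitting. If $B_q$ had one, Propositions 2.1 and 2.3 would make it isomorphic to $\mathbb F_p[X,Y]/(X,Y)^{q+1}$. But its largest commutative quotient is smaller, since $X^q$ vanishes there. Hence $b=q$. ∎

## 8. Proof of Theorem C

If $V(m)\cong V$, taking determinants gives $\varepsilon^{m\dim V}=1$. So a full orbit has total dimension divisible by $[\Gamma:\Gamma']$. This proves the assertion about small $N$.

Now let $\mathcal V^\circ=\emptyset$. Duality pairs $e_lH^1e_j$ with $e_{\nu j}H^1e_l$, and the partial injection $(l,j)\mapsto(\nu j,l)$ has no cycles. Choose dual bases successively along each of its chains. The elements $x^*$ in equation (2) are then the arrows specified in the theorem. Put $\tilde\omega_j=\sum x^*x\in\tilde A$.

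Let $R$ be the completion of $W[[\Gamma]]$ at the kernel of the map to $E$. We claim that
$$R\cong M\big(\tilde A/(\tilde\omega_j)_j\big),\tag{8}$$
where all ideals are closed.

By §3 and Proposition 2.1, $R/p\cong M(A/(\omega_j)_j)$. Lifting matrix units and arrows gives $R=M(\tilde A/\tilde J)$, where $\tilde J$ reduces onto $(\omega_j)_j$. In particular $\tilde J\subset p\tilde A+\tilde{\mathfrak m}^2$.

*The number of relations.* Let $\mathfrak n=(p,\tilde{\mathfrak m})$. A nonzero continuous linear form on $e_i\big(\tilde J/(\mathfrak n\tilde J+\tilde J\mathfrak n)\big)e_j$ defines an extension $M(\tilde A/J')\to R$ with kernel $\operatorname{Hom}(V_j,V_i)$. The obstruction to lifting $\Gamma\to R^\times$ to this extension lies in $e_iH^2e_j$, and it depends linearly on the form.

This obstruction is nonzero. Otherwise the extension would have a $W$-algebra section. The section would be surjective modulo $(p,\tilde{\mathfrak m}^2)$, hence surjective, which is impossible.

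It follows that $\tilde J$ is generated by at most one element $\tilde r_j\in e_{\nu j}\tilde Ae_j$ for each $j$ with $\nu j$ defined. If $\omega_j\neq0$, we may take any lift of $\omega_j$ in $e_{\nu j}\tilde Je_j$. If $\omega_j=0$, then $e_{\nu j}\tilde Ae_j=0$, because $\nu j\ne j$ and no arrow starts at $j$.

*Making the relations quadratic.* Suppose $\tilde r_j=\tilde\omega_j+p^ah_j$ with $a\ge1$. The $h_j$ have no term of degree zero, since $\nu j\ne j$. Lemma 3.1, applied in every degree, gives a derivation $D$ of $A$ with $D\omega_j=h_j\bmod p$.

Lift each $Dx$ to $\tilde A$ and substitute $x\mapsto x-p^aDx$. This is an automorphism of the profinite ring $\tilde A$, and it gives $\tilde r_j\equiv\tilde\omega_j\pmod{p^{a+1}}$. These substitutions converge as $a\to\infty$, which proves (8).

*The deformation functor.* Let $O$ be an Artinian local $W$-algebra with residue field $k$. Lifts of $\bar\rho$ to $O$ are the continuous $W$-algebra maps $R\to\operatorname{Mat}_N(O)$ lifting $\bar\rho$.

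Let $\tilde E$ be the degree zero part of (8), a product of matrix algebras over $W$. Fix a lift $\iota:\tilde E\to\operatorname{Mat}_N(W)$ of $\bar\rho|_{\tilde E}$. Its centraliser is $\prod\operatorname{Mat}_{\mu_i}(W)$. Choose a $W$-module complement $\mathfrak c$ to this centraliser; it has rank $N^2-\sum\mu_i^2$.

Lifts of matrix units are conjugate. So every lift of $\bar\rho|_{\tilde E}$ to $O$ is conjugate to $\iota$ by a unique element of $1+\mathfrak c\otimes\mathfrak m_O$. This accounts for the variables $y$.

By (8), the lifts that restrict to $\iota$ correspond to families of matrices $X_x$ over $\mathfrak m_O$ satisfying $\sum X_{x^*}X_x=0$ for each $j$. This is the stated presentation. ∎
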